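\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Mix}{\mathsf{M}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title{Tight Makespan Bounds for Synchronous Pebble Motion\\ on Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the worst-case makespan of synchronous pebble motion on every connected bridgeless graph of bounded degree and minimum degree at least three. On such a graph, the exchanges along any matching can be carried out by a constant number of rounds of disjoint cycle rotations, however large the girth. It follows that, at every pebble count, the worst-case makespan is within a constant factor of the congestion and dilation lower bound. For random cubic graphs this gives $\Theta(\log n)$ with high probability, simultaneously for all pebble counts. The previous upper bounds, due to McManamon and Yu, were $O(\log^9 n)$ at full occupancy and $O_\rho(\log^3 n)$ at fixed density $\rho<1$. For connected bridgeless cubic graphs we reduce the upper bound from $O(n^2)$ to the optimal $O(n)$. For a cycle with one chord of span $s$ we prove that the order is $n^2/s+n\log n$ for every $s$.
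\end{abstract}

\section{Introduction}

In synchronous pebble motion, labeled pebbles stand on distinct vertices of a graph and must be brought to prescribed targets. Any number of them may cross an edge in the same round, provided that they end on distinct vertices and no edge is crossed in both directions. When every vertex is occupied, a round can only rotate vertex-disjoint cycles. We ask how many rounds the hardest instance on a given graph requires.

McManamon and Yu~\cite{MY} approach this question by simulating routing via matchings, where adjacent pebbles may be exchanged. They simulate a matching in constantly many rounds on 3-connected planar cubic graphs, and in $O(\log^7 n)$ rounds on random cubic graphs. They also prove that, on random cubic graphs, a simulation that gives each exchange its own theta subgraph and runs only disjoint ones together must lose a logarithmic factor. Their principal theorem leaves gaps for random cubic graphs, for bridgeless cubic graphs, and for chorded cycles of growing span. We close all of these gaps.

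\paragraph{Main results and methods}
The results are collected in Theorem~\ref{thm:main} and compared with the earlier bounds in Table~\ref{tab:main}. There are three arguments.
\begin{itemize}
\item \emph{Constant-round transfer.} All exchanges of a matching share the same few rotations (Theorem~\ref{thm:matching}). The commutator of two rotations acts only where their cycles meet or part. We move these places far apart, turn each into a 3-cycle, and use the cycle space to switch on an arbitrary subset of them. This is the main contribution.
\item \emph{Packet transfer.} We turn a packet schedule with bounded queues into matching layers by storing the queues in connected clusters (Lemma~\ref{lem:packets}). This identifies the makespan at every pebble count.
\item \emph{Two-ring sorting.} A chorded cycle behaves like two independently turning rings with one point of exchange. The smaller ring serves as a buffer for a recursive partition of the larger (Theorem~\ref{thm:chord}).
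\end{itemize}

\paragraph{Related work: rotations}
Yu and Rus~\cite{YR} give an $O(n^2)$ bound for the rotation model and a three-rotation exchange in a theta graph. Foerster et al.~\cite{Foerster} show that a chord of span two forces quadratic time, and~\cite{MY} proves the lower bound $\Omega(n^2/s)$ for span $s$. Our identity~\eqref{eq:theta} is a simultaneous form of the Yu--Rus exchange, essentially the facial-star identity of~\cite{MY}. That paper also names shared global rotations as a possible way around its logarithmic barrier.

\paragraph{Related work: matchings and packets}
Alon, Chung, and Graham~\cite{ACG} route any permutation of a regular bounded-degree expander by $O(\log^2 n)$ matchings. Nenadov~\cite{Nenadov} obtains $O(\log n)$ for sufficiently strong spectral expanders and asks whether any fixed positive expansion suffices. Corollary~\ref{cor:expander} gives this as a by-product. It rests on the scheduling theorem of Leighton, Maggs, and Rao~\cite{LMR}. Courtney~\cite{Courtney} has already applied that theorem to logarithmic routing on expanders, quoting it as a statement about matchings. The theorem in~\cite{LMR} lets several packets wait at a vertex, so we prove the reduction that we need.

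\paragraph{Related work: cycle spaces and commutators}
We use the flow theorem of Jaeger~\cite{Jaeger}. DeVos, Johnson, and Seymour~\cite{DJS} partition the edges of a 3-edge-connected graph into nine sets with 2-edge-connected complements. Lemma~\ref{lem:series} is a version of their result with a worse constant, proved here for completeness. Computing Boolean functions by commutators in a simple group is the device of Barrington~\cite{Barrington}.

\paragraph{Organization}
Section~\ref{sec:model} states the results and Section~\ref{sec:lower} gives the lower bounds. Sections~\ref{sec:rot}--\ref{sec:chord} contain the three arguments above. Section~\ref{sec:further} admits vertices of degree two, and Section~\ref{sec:open} lists what remains open.

\section{Model and Principal Results}\label{sec:model}

We use the notation of~\cite{MY}. Let $G=(V,E)$ be a connected simple graph with $n$ vertices and maximum degree $\Delta$. An instance consists of an initial and a target placement of $p$ labeled pebbles. Its makespan is the fewest legal rounds that solve it. Write $\Mix_p(G)$ for the largest makespan of a $p$-pebble instance, and put $\Rot(G)=\Mix_n(G)$. Erasing pebbles from a legal schedule leaves it legal, so $\Mix_p(G)\le\Rot(G)$.

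For a matching $M$, the \emph{matching layer} $\tau_M$ is the product of the transpositions $\tau_e$ of the ends of its edges $e$. The least number of layers that suffices for every permutation of $V$ is $\rt(G)$. We use two facts from~\cite{ACG}: every connected graph has $\rt(G)<3n$, and every permutation of a finite set is a product of two involutions of that set.

A family of paths has \emph{load at most $L$} if each path has at most $L$ vertices and each vertex lies on at most $L$ paths. Let $\Lambda_p(G)$ be the least $L$ such that, in every $p$-pebble instance, the pebbles can be joined to their targets by paths of load at most $L$. Thus $\Lambda_p$ measures congestion and dilation and involves no scheduling.

Call $G$ \emph{admissible} if it is connected and bridgeless and has minimum degree at least three. Let $G_{n,d}$ be a uniformly random simple $d$-regular graph, where $nd$ is even. Let $H_{n,s}$ be an $n$-cycle with one chord joining vertices at distance $s$.

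\begin{theorem}[Tight makespan bounds]\label{thm:main}
There is an absolute constant $K$ for which the following hold.
\begin{enumerate}
\item On a fully occupied admissible graph, every matching layer can be realized in at most $\Delta^K$ rounds.
\item For every admissible graph and every $1\le p\le n$,
\[
 \Lambda_p(G)-1\le\Mix_p(G)\le\Delta^K\Lambda_p(G),
 \qquad
 \Delta^{-K}\frac pn\rt(G)\le\Mix_p(G)\le\Delta^K\rt(G).
\]
\item For fixed $d\ge3$, with high probability, $\Mix_p(G_{n,d})=\Theta_d(\log n)$ simultaneously for all $1\le p\le n$.
\item For even $n\ge4$ and every $1\le p\le n$, the maximum of $\Mix_p(G)$ over connected bridgeless cubic graphs on $n$ vertices is $\Theta(n)$. The same holds for the planar graphs in this class.
\item Uniformly for $2\le s\le n/2$,
\[
 \Rot(H_{n,s})=\Theta\!\left(\frac{n^2}{s}+n\log n\right).
\]
\end{enumerate}
All constants are independent of $p$.
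\end{theorem}

\begin{table}[t]
\caption{The bounds of~\cite{MY} and the orders proved here. The random rows hold with high probability. The last row concerns a class maximum.}\label{tab:main}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Graph family & Occupancy & Earlier bounds & Order\\
\midrule
One chord, span $s$ & full & $\Omega(n^2/s)$, $O(n^2)$ & $n^2/s+n\log n$\\
Random cubic & any $p\ge1$ & $\Omega(\log n)$, $O(\log^9 n)$ & $\log n$\\
Random cubic & fixed density $\rho<1$ & $\Omega(\log n)$, $O_\rho(\log^3 n)$ & $\log n$\\
Connected bridgeless cubic & any $p\ge1$ & $\Omega(n)$, $O(n^2)$ & $n$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Proof dependencies and scope}
Item (1) is Theorem~\ref{thm:matching}, items (2)--(4) are derived from it in Section~\ref{sec:packets}, and item (5) is Theorem~\ref{thm:chord}. The hypotheses of items (1) and (2) cannot be dropped. No rotation crosses a bridge. The graphs $H_{n,s}$ are bridgeless and subcubic, yet $\Rot(H_{n,s})/\rt(H_{n,s})\to\infty$. Finally, Proposition~\ref{prop:degree} shows that a polynomial factor in $\Delta$ is necessary.

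\section{Lower Bounds}\label{sec:lower}

\begin{proposition}[Load bound]\label{prop:load}
The quantity $\Lambda_p=\Lambda_p(G)$ is nondecreasing in $p$, and for $1\le p\le n$,
\[
 \diam(G)\le\Lambda_p-1\le\Mix_p(G),\qquad
 \Lambda_n\le\min\{n,\ \lceil n/p\rceil\Lambda_p\}.
\]
\end{proposition}
\begin{proof}
Every instance extends to one with more pebbles, which gives monotonicity. A pebble sent between a diametral pair gives the first inequality. In a $T$-round schedule each pebble visits at most $T+1$ vertices and each vertex holds at most $T+1$ pebbles. Shortening the trajectories to paths gives the second. Any $n$ paths have load at most $n$. For the last bound, divide the pebbles into $\lceil n/p\rceil$ groups of size at most $p$.
\end{proof}

\begin{proposition}[Chorded cycles]\label{prop:chordlower}
$\Rot(H_{n,s})=\Omega(n^2/s+n\log n)$.
\end{proposition}
\begin{proof}
The bound $\Rot(H_{n,s})\ge n(n-1)/(6s)$ is proved in~\cite[Section~3]{MY}. The graph has three cycles, and they pairwise intersect. There are therefore seven possible rounds, including the idle one, and $7^{\Rot(H_{n,s})}\ge n!$.
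\end{proof}

\begin{proposition}[Degree obstruction]\label{prop:degree}
There are admissible graphs with arbitrarily large $\Delta$ for which $\rt(G)\le18$, $\Lambda_n(G)\le4$, and $\Rot(G)\ge(\Delta-1)/8$.
\end{proposition}
\begin{proof}
Take a clique on $y_1,\dots,y_m,z_1,z_2$. For each $i$, add a vertex $x_i$ adjacent to $y_i,z_1,z_2$. Then $\Delta=2m+1$. Paths that enter and leave the clique by the edges $x_iy_i$, and use at most one clique edge, give $\Lambda_n\le4$.

The transpositions of an involution split into three classes such that each pair $\{x_i,y_i\}$ meets at most one transposition of each class. A class takes three layers: move its pebbles into the clique, exchange them, and move back. A transposition $(x_i\ y_i)$ is done directly. Hence $\rt(G)\le18$.

A cycle through $x_i$ uses $x_iz_1$ or $x_iz_2$. So a round changes the occupants of at most four vertices $x_i$, and $\Rot(G)\ge m/4$.
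\end{proof}

\section{Rotation Routing at Full Occupancy}\label{sec:rot}

Permutations act on vertices and are composed from right to left. Let $\|g\|$ be the fewest rounds that take the pebble at $v$ to $gv$ for every $v$. Then $\|gh\|\le\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$. Every implicit constant in this section is absolute.

\begin{theorem}[Constant-round transfer]\label{thm:matching}
If $G$ is admissible, then $\|\tau_M\|\le\Delta^{O(1)}$ for every matching $M$.
\end{theorem}

Put $[g,h]=ghg^{-1}h^{-1}$. We will often use the elementary identity
\begin{equation}\label{eq:onepoint}
 [g,h]=(x\ \ gx\ \ hx)\qquad\text{if }\supp g\cap\supp h=\{x\}.
\end{equation}

A \emph{cycle system} is a subgraph whose components are cycles. Orienting its cycles defines a \emph{rotation}, which takes one round. For cycle systems $C,D$, a \emph{branch vertex} is a vertex of degree at least three in $C\cup D$. Each component of $C\cap D$ is a common cycle or a path, possibly a single vertex. The branch vertices are exactly the ends of these paths. An \emph{ear} of $C$ with respect to $D$ is a path or cycle in $C$, of positive length, that starts and ends on $D$ and has no edge and no other vertex in $D$. Ears of $D$ are defined symmetrically.

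A subgraph is \emph{even} if all its degrees are even. We need the following classical results.
\begin{itemize}
\item Petersen~\cite{Petersen}: the edges of an even multigraph of maximum degree at most $2k$ split into $k$ subgraphs with all degrees $0$ or $2$. Loops are allowed and count twice.
\item Jaeger~\cite{Jaeger}: a 3-edge-connected multigraph has three spanning trees with no edge common to all three. Also, the edge set of any bridgeless graph is a union of three even subgraphs.
\end{itemize}

A \emph{gadget} is a transposition or 3-cycle whose support has diameter at most $20$ in $G$. A family of permutations with disjoint supports is \emph{selectable} if the product of every subfamily takes $O(1)$ rounds. Conjugation by $O(1)$ rotations preserves selectability. A set of edges is \emph{served} if there are $O(1)$ selectable families of gadgets such that each of the edges has both ends in the support of some gadget in these families. A union of $O(1)$ served sets is served. Most of this section proves the following statement.

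\begin{proposition}[Two cycle systems]\label{prop:pair}
For any cycle systems $C,D$ in $G$, the set of edges of $C\cup D$ incident with branch vertices is served.
\end{proposition}

\subsection{Two rotation identities}

Throughout, $\alpha$ and $\beta$ denote rotations of $C$ and $D$.

\begin{lemma}[Commutator of two rotations]\label{lem:comm}
Suppose $C,D$ have no common cycle and all ears of both have length at least two. Write a component $P$ of $C\cap D$ as $q_0,\dots,q_k=u$ in the direction of $\beta$. Then $[\alpha,\beta]=\prod_P\sigma_P$, where the factors have disjoint supports and
\[
 \sigma_P=\begin{cases}
 (u\ \ \alpha u\ \ \beta u)&\text{if }k=0,\\
 (\beta u\ \ \alpha u)(q_0\ \ \alpha q_0)&\text{if $k\ge1$ and $\alpha,\beta$ agree on $P$},\\
 (\beta u\ \ u)(q_0\ \ \alpha q_0)&\text{if $k\ge1$ and $\alpha,\beta$ are opposite on $P$}.
 \end{cases}
\]
\end{lemma}
\begin{proof}
The commutator sends $\beta\alpha v$ to $\alpha\beta v$. The interior vertices of an ear are fixed by the other rotation. Using this, the vertices $v$ with $\beta\alpha v\ne\alpha\beta v$ are as follows.
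\[
\begin{array}{c|ccc|cccc|cccc}
 &\multicolumn{3}{c|}{k=0}&\multicolumn{4}{c|}{\text{agreeing}}&\multicolumn{4}{c}{\text{opposite}}\\
 v&u&\alpha^{-1}u&\beta^{-1}u&q_{k-1}&u&\alpha^{-1}q_0&\beta^{-1}q_0&u&\alpha^{-1}u&q_0&\beta^{-1}q_0\\ \hline
 \beta\alpha v&\alpha u&\beta u&u&\beta u&\alpha u&q_1&q_0&u&\beta u&\alpha q_0&q_0\\
 \alpha\beta v&\beta u&u&\alpha u&\alpha u&\beta u&q_0&q_1&\beta u&u&q_0&\alpha q_0
\end{array}
\]
In the agreeing case $q_1=\alpha q_0$. The support of $\sigma_P$ consists of vertices of $P$ and first interior vertices of ears directed away from $P$, so the supports are disjoint.
\end{proof}

\begin{lemma}[Cycles attached once]\label{lem:once}
Proposition~\ref{prop:pair} holds if every cycle of $C$ meets $D$ in a single path, possibly one vertex.
\end{lemma}
\begin{proof}
First consider the cycles that meet $D$ in one vertex. Split them into three classes so that no two such vertices in a class are adjacent on $D$. Lemma~\ref{lem:comm} applies to every subcollection of a class, so its gadgets $(u\ \alpha u\ \beta u)$ are selectable. Reversing both rotations serves the other two edges at $u$.

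Now suppose each cycle of $C$ meets $D$ in a path $q_0,\dots,q_k=u$ with $k\ge1$, listed in the direction of $\beta$. Orient $C$ to agree with $D$. In $D$, replace each of these paths by the other arc of its cycle of $C$, directed from $q_0$ to $u$. This gives a cycle system with rotation $\beta'$. The permutation $\beta\alpha^{-1}$ fixes $u$ and sends $\alpha u$ to $\beta u$, whereas $\beta'$ sends $\alpha u$ to $u$ and $u$ to $\beta u$. They agree at all vertices other than these. Hence
\begin{equation}\label{eq:theta}
 (\beta')^{-1}\beta\alpha^{-1}=\prod_u(u\ \ \alpha u).
\end{equation}
The same holds for every subcollection of the cycles, so these transpositions are selectable. Their conjugates by $\alpha^{-1}$ and by $\beta\alpha^{-1}$ are $(q_{k-1}\ u)$ and $(u\ \beta u)$. This serves all three edges at $u$. Reversing the orientations serves those at $q_0$.
\end{proof}

\subsection{Separating the branch vertices}

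\begin{lemma}[Thinning]\label{lem:thin}
For any cycle systems $C,D$ there are $O(1)$ cycle systems $D_i\subseteq C\cup D$ that together cover $E(D)\setminus E(C)$, such that distinct components of $C\cap D_i$ are at distance at least $100$ in $C$.
\end{lemma}
\begin{proof}
We apply one operation twice. Suppose $V(C)$ is partitioned into paths of $C$, called \emph{segments}, each with at most $k$ vertices. Contract the edges of the segments. The uncontracted edges of $D$ form an even multigraph of maximum degree at most $2k$. Split it into $k$ parts by Petersen's theorem. A part has zero or two edge ends in each segment. If it has two, add the subpath of the segment between them. Each part becomes a cycle system in $C\cup D$ that meets each segment in at most one subpath. Together these systems cover $E(D)\setminus E(C)$.

Call a cycle of $C$ \emph{long} if it has at least $1000$ vertices. Cut the long cycles into segments with between $1000$ and $2000$ vertices, and span each other cycle by one segment. Apply the operation, and let $D^*$ be one of the resulting systems. An \emph{attachment} is a vertex of $C$ incident with an edge of $E(D^*)\setminus E(C)$. Each segment has at most two attachments. In each segment of a long cycle we can therefore choose an edge whose ends are at distance more than $100$ in $C$ from all attachments. Cut the long cycles at these chosen edges instead, obtaining new segments with at most $4000$ vertices. Keep the other segments and apply the operation to $D^*$. The systems so obtained, over all $D^*$, are the $D_i$.

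Suppose a shortest path in $C$ between distinct components of $C\cap D_i$ has length less than $100$. It has no edge in $D_i$, so both its ends are attachments of the corresponding $D^*$. It therefore contains no chosen edge, and its ends lie in one segment of the second partition. But $D_i$ meets that segment in a single subpath, a contradiction.
\end{proof}

Call $(C,D)$ \emph{separated} if the systems have no common cycle, every cycle of each meets the other, and all ears of both have length at least $100$.

\begin{lemma}[Reduction]\label{lem:reduce}
It suffices to prove Proposition~\ref{prop:pair} for separated pairs.
\end{lemma}
\begin{proof}
A \emph{flag} of $(C,D)$ is a branch vertex $u$ together with an edge $e$ of $C\cup D$ at $u$. Take the systems $D_i$ of Lemma~\ref{lem:thin}. Every flag of $(C,D)$ is a flag of some $(C,D_i)$: choose $D_i$ to contain an edge at $u$ outside $C$, taking this edge to be $e$ if $e\notin E(C)$.

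Let $C_i$ consist of the cycles of $C$ that contain at least two components of $C\cap D_i$. Any other cycle of $C$ containing a branch vertex meets $D_i$ in a single path, so Lemma~\ref{lem:once} serves the edges of its flags. The remaining flags are flags of $(C_i,D_i)$. In this pair, all ears of $C_i$ have length at least $100$. Moreover, an ear of $D_i$ with respect to $C_i$ starts with an edge outside $C$. Its initial part, up to its first return to $C$, is an ear of $D$ with respect to $C$. So if all ears of $D$ had length at least $100$, then all ears of $D_i$ do too.

Apply the same step to each $(C_i,D_i)$ with the roles of the two systems exchanged. In each of the $O(1)$ resulting pairs, all ears have length at least $100$ and no cycle is common. Discarding the cycles that miss the other system loses no flag and makes the pair separated.
\end{proof}

\subsection{Selecting branch vertices}

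Let $H$ be bridgeless. Two edges are \emph{in series} if they belong to exactly the same even subgraphs. For distinct edges this is equivalent to forming an edge cut of size two. The equivalence classes are the \emph{series classes}.

\begin{lemma}[Sets of series classes, after~\cite{DJS}]\label{lem:series}
Every union of series classes of a bridgeless graph $H$ is a union of at most $15$ sets of the form $E(H)\setminus(Z_1\cup Z_2\cup Z_3)$, where the $Z_j$ are even subgraphs.
\end{lemma}
\begin{proof}
Containing a given series class is a linear form on the binary cycle space. Thus we may regard the classes as distinct nonzero vectors over $\mathbb F_2$. Contract all but one edge of each class. The contracted edges contain no cycle, so the cycle space is preserved. Each component of the result is 3-edge-connected. The edges outside a maximal spanning forest are independent forms, so Jaeger's three trees partition the classes into three independent sets. In particular, the span of any $k$ classes contains at most $3k$ classes.

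It now suffices to write the union of an independent set $B$ of classes using five sets of the stated form. Each class $Q\notin B$ in the span of $B$ is the sum of a unique set $S_Q\subseteq B$, and $|S_Q|\ge2$. Any $k$-element subset of $B$ contains at most $2k$ of the sets $S_Q$. By Hall's theorem we can choose a representative in each $S_Q$ so that no element is chosen more than twice. Draw an arc from that representative to another element of $S_Q$. All outdegrees are at most two, so the underlying graph on $B$ is 4-degenerate and has a proper 5-coloring.

A color class $B'$ contains no $S_Q$, and hence spans no series class outside $B'$. Every edge outside $\bigcup B'$ therefore lies in an even subgraph that avoids $\bigcup B'$. So $H-\bigcup B'$ is bridgeless, and its edge set is a union of three even subgraphs.
\end{proof}

Now let $H=C\cup D$, let $U$ be a set of branch vertices, and put $\Gamma=\{\alpha,\alpha^{-1},\beta,\beta^{-1}\}$. For $u\in U$ and $\gamma\in\Gamma$, let $e_\gamma(u)$ be the edge joining $u$ to $\gamma u$. A \emph{query} is a set
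\[
 \{u\in U: e_\gamma(u)\in E(Z)\},\qquad \gamma\in\Gamma,\quad Z\text{ a cycle system in }H.
\]

\begin{lemma}[Boolean description]\label{lem:boolean}
Every $X\subseteq U$ is a Boolean combination of $O(1)$ queries.
\end{lemma}
\begin{proof}
The graph $H$ is bridgeless and has maximum degree at most four, so each even subgraph is a union of two cycle systems. By Lemma~\ref{lem:series}, we may therefore use $O(1)$ conditions of the form $e_\gamma(u)\in F$, where $F$ is any union of series classes.

A \emph{node} is a maximal set of vertices no two of which are separated by an edge cut of size at most two. Identifying each node to a point turns each component of $H$ into a cactus whose cycles, including loops, are the series classes; see~\cite[Section~2.3.5]{NI} or~\cite{MNS}. Thus the incidence graph of nodes and series classes is a forest, and a class has exactly two edge ends in each node that it meets. Root each tree of this forest at a node. The \emph{level} of a class, and of its edges, is the number of classes among its proper ancestors.

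Let $u\in U$ lie in the node $N$. Call $(u,\gamma)$ \emph{downward} if the class of $e_\gamma(u)$ is a child of $N$. Otherwise this class is the parent of $N$, whose level is one less than that of the children. There are at least three distinct edges $e_\gamma(u)$, and at most two lie in the parent. So some $(u,\gamma)$ is downward. It follows that $(u,\gamma)$ is downward exactly when no edge $e_{\gamma'}(u)$ has level one greater, modulo three, than $e_\gamma(u)$. This property is determined by twelve conditions of the permitted form.

For fixed $\gamma$, distinct downward pairs $(u,\gamma)$ and $(v,\gamma)$ use distinct classes. Suppose they used the same class. Then $u$ and $v$ both lie in its parent node. The edges $e_\gamma(u)$ and $e_\gamma(v)$ are distinct, since $\gamma$ has no 2-cycle, so they form a cut. This cut has $u$ and $v$ on the same side. The rotation $\gamma$ then moves two pebbles out of that side and none into it, which is impossible.

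Let $F_\gamma$ be the union of the classes used by the downward pairs $(x,\gamma)$ with $x\in X$. By the last two paragraphs, $u\in X$ if and only if, for some $\gamma$, the pair $(u,\gamma)$ is downward and $e_\gamma(u)\in F_\gamma$.
\end{proof}

\subsection{Gadgets on a separated pair}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
By Lemma~\ref{lem:reduce}, assume that $(C,D)$ is separated, and put $H=C\cup D$. Every cycle of $H$ contains a whole ear, and so does every path between distinct components of $C\cap D$. Hence $H$ has girth at least $100$, and these components are at distance at least $100$ in $H$.

\emph{Isolated 3-cycles.} Fix $t\in\{5,7\}$. Let $U$ be the set of last vertices, in the direction of $\beta$, of those components of $C\cap D$ whose length is neither $t-1$ nor $t$. Put $\sigma=[\alpha,\beta]$ and $\sigma'=\alpha^t\sigma\alpha^{-t}$. For $u\in U$ define
\[
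 x_0=\beta u,\qquad x_1=\sigma x_0,\qquad x_i=\alpha^{(i-1)t}x_1\quad(2\le i\le5),
\]
suppressing the dependence on $u$. Lemma~\ref{lem:comm} gives $x_1\in\{u,\alpha u\}$. We claim that
\begin{equation}\label{eq:seed}
 [\sigma,\sigma']^4=\prod_{u\in U}(x_0\ x_1\ x_2).
\end{equation}
The factors $\sigma_P$ and $\sigma'_P=\alpha^t\sigma_P\alpha^{-t}$ are supported within distance eight of $P$, so each component $P=q_0,\dots,q_k=u$ can be treated alone. The vertex $b=\beta u$ is fixed by $\alpha$ and lies in both supports. Write $y_j=\alpha^jq_0$. The cycle of $C$ containing $P$ has length at least $k+100$, so the vertices $y_j$ below coincide only when their indices do.

If $k=0$, the two supports are $\{b,y_0,y_1\}$ and $\{b,y_t,y_{t+1}\}$. If $k\ge1$, then
\[
 \sigma_P=(b\ y_j)(y_0\ y_1),\qquad \sigma'_P=(b\ y_{j+t})(y_t\ y_{t+1}),
\]
where $j=k+1$ in the agreeing case and $j=-k$ in the opposite case. In all cases the supports meet only in $b$ unless $k\in\{t-1,t\}$. When they meet only in $b$, \eqref{eq:onepoint} gives $[\sigma_P,\sigma'_P]=(x_0\ x_1\ x_2)$. When $k\in\{t-1,t\}$, the four transpositions form a three-edge path and a disjoint edge. Then $\sigma_P\sigma'_P$ has order four, and $[\sigma_P,\sigma'_P]=(\sigma_P\sigma'_P)^2$ has order two. Taking fourth powers proves~\eqref{eq:seed}.

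The vertices $x_0,\dots,x_5$ lie on the path $\beta u,u,\alpha u,\dots,\alpha^{29}u$. By the girth bound this is a shortest path in $H$. In particular,
\begin{equation}\label{eq:spacing}
 x_0,x_2,x_3,x_4,x_5\ \text{ are pairwise at distance at least five in }H.
\end{equation}

\emph{Boolean operations.} Let $A_6$ be the alternating group on $\{0,\dots,5\}$. For $g\in A_6$ and $S\subseteq U$, let $g_S$ send $x_i$ to $x_{gi}$ at every $u\in S$ and fix all other vertices. Put $c(S)=\max_{g}\|g_S\|$. Conjugating~\eqref{eq:seed} by $\alpha^{(i-1)t}$ gives $(0\ \ i\ \ i+1)_U$ for $1\le i\le4$. These four 3-cycles generate $A_6$, so $c(U)=O(1)$.

Since $A_6$ is simple, the conjugates of any $g\ne1$ generate it. Conjugating $g_S$ by the elements $h_U$ therefore gives
\begin{equation}\label{eq:simple}
 c(S)=O(1+\|g_S\|)\qquad(g\ne1).
\end{equation}
We also have $g_{U\setminus S}=g_Ug_S^{-1}$ and $[g,h]_{S\cap S'}=[g_S,h_{S'}]$. Taking noncommuting $g,h$ and using~\eqref{eq:simple}, we obtain
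\begin{equation}\label{eq:closure}
 c(U\setminus S)=O(1+c(S)),\qquad c(S\cap S')=O(1+c(S)+c(S')).
\end{equation}

\emph{Evaluating a query.} Let $w$ be a product of at most four rotations in $H$, and let $S=\{u\in U:wx_0=x_0\}$. We show that $c(S)=O(1)$. Put
\[
 \xi=w\,(0\ 2\ 3)_U\,w^{-1}=\prod_{u\in U}(wx_0\ \ wx_2\ \ wx_3).
\]
The permutation $w$ moves each vertex a distance at most four in $H$. So all vertices considered for a given $u$ lie within distance $33$ of it, and factors belonging to different $u$ have disjoint supports. By~\eqref{eq:spacing}, the set $\{wx_0,wx_2,wx_3\}\cap\{x_0,x_4,x_5\}$ is $\{x_0\}$ if $u\in S$ and is empty otherwise. Thus~\eqref{eq:onepoint} gives
\[
 \eta:=[\xi,(0\ 4\ 5)_U]=\prod_{u\in S}(x_0\ \ wx_2\ \ x_4).
\]
Each factor of $\eta$ meets $\{x_3,x_4,x_5\}$ only in $x_4$, again by~\eqref{eq:spacing}. Hence $[\eta,(4\ 5\ 3)_U]=(4\ 0\ 5)_S$, and~\eqref{eq:simple} gives $c(S)=O(1)$.

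Now let $Z\subseteq H$ be a cycle system with rotation $\zeta$. The edge $e_\gamma(u)$ lies in $Z$ exactly when $\zeta u=\gamma u$ or $\zeta^{-1}u=\gamma u$. Equivalently, $x_0=\beta u$ is fixed by one of the two permutations $w=\beta\gamma^{-1}\zeta^{\pm1}\beta^{-1}$. By~\eqref{eq:closure}, every query $S$ has $c(S)=O(1)$.

\emph{Serving the edges.} Lemma~\ref{lem:boolean} and~\eqref{eq:closure} now give $c(X)=O(1)$ for every $X\subseteq U$. In other words, the gadgets $(x_0\ x_1\ x_2)$, $u\in U$, are selectable. Form the eight such families obtained from $t\in\{5,7\}$ and the rotations $\alpha^{\pm1},\beta^{\pm1}$.

Given any branch vertex $u$, choose the direction of $\beta$ so that $u$ is last on its component. If that component has an edge, choose $\alpha$ opposite to $\beta$ on it. Choose $t$ so that $u\in U$. Then $x_1=u$, so the gadget moves both $u$ and $\beta u$. Its conjugate by $\beta^{-1}$ moves both $\beta^{-1}u$ and $u$. Thus the edges of $D$ at branch vertices are served. Exchanging $C$ and $D$ serves those of $C$.
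\end{proof}

\subsection{Compiling a matching layer}

\begin{lemma}[Local even permutations]\label{lem:local}
Let $G$ be admissible. Let $h_1,\dots,h_m$ be commuting even permutations, where $h_i$ is supported in a connected set $W_i$ of at most five vertices. If each vertex lies in $O(\Delta^2)$ of the sets $W_i$, then $\|h_1\cdots h_m\|\le\Delta^{O(1)}$.
\end{lemma}
\begin{proof}
By the theorems of Jaeger and Petersen, $O(\Delta)$ cycle systems cover $E$. For an edge $uv$, choose one of them, $C$, containing $uv$. Since $u$ has degree at least three, another one, $D$, contains an edge at $u$ outside $C$. Then $u$ is a branch vertex of $(C,D)$. Applying Proposition~\ref{prop:pair} to all pairs gives $O(\Delta^2)$ selectable families that contain, for every edge $e$, a gadget $g_e$ moving both its ends. Any collection of these gadgets with disjoint supports can be applied in $O(\Delta^2)$ rounds.

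Discard trivial $h_i$. Take the gadgets $g_e$ along a spanning tree of $W_i$. Their supports cover a set $W_i^+\supseteq W_i$ of at most nine vertices and bounded diameter, on which they generate a transitive group. This group is primitive. Indeed, a permutation that moves a block of size at least two moves at least four points, so no gadget moves such a block. By Jordan's theorem, a primitive group containing a transposition or a 3-cycle contains the alternating group~\cite[Theorem~3.3A]{DM}. Hence $h_i$ is a word of length at most $9!$ in these gadgets.

Each $W_i^+$ meets $\Delta^{O(1)}$ others. Color the indices with $\Delta^{O(1)}$ colors so that the sets of one color are disjoint. Within a color, run the words in parallel, one letter at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
An end of a longest path in $G$ has at least three neighbors on that path. So $G$ has two cycles that meet in exactly one edge and its ends. By~\eqref{eq:theta}, some edge $e_0$ has $\|\tau_{e_0}\|\le3$.

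At most two edges $e\ne e_0$ of $M$ meet $e_0$. For each of them, Lemma~\ref{lem:local} applies to the 3-cycle $\tau_e\tau_{e_0}$, so $\|\tau_e\|\le\Delta^{O(1)}$. Remove these edges from $M$. By then adding or removing $e_0$, we may assume that $|M|$ is even.

Extend $M$ to a maximal matching $M^+$. Form an auxiliary graph on $M^+$ by joining two edges when some end of one is within distance two of some end of the other. This graph has maximum degree $O(\Delta^2)$. It is connected, because $G$ is connected and the unmatched vertices are independent. Pair up the elements of $M$, join each pair by an auxiliary path, and let $J$ be the sum of these paths modulo two. The vertices of odd degree in $J$ are exactly the elements of $M$. Since the transpositions of $M^+$ commute,
\[
 \tau_M=\prod_{\{e,f\}\in J}\tau_e\tau_f.
\]
Each factor is even and is supported in a connected set consisting of the ends of $e,f$ and at most one further vertex. Each vertex lies in $O(\Delta^2)$ of these sets. Lemma~\ref{lem:local} completes the proof.
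\end{proof}

\section{Routing at Every Occupancy}\label{sec:packets}

\subsection{From packets to matchings}

We use the following theorem of Leighton, Maggs, and Rao~\cite{LMR}; see also~\cite{Rothvoss}. Suppose that packets in an arbitrary network have prescribed routes of length at most $L$, that no route repeats an edge, and that each edge is used by at most $L$ routes. Then the packets can be delivered in $O(L)$ steps, each crossing at most one edge per step, with at most $q_0$ packets queued at the head of any edge at any time. Packets that have not started or have finished are not counted in these queues. Both $q_0$ and the implicit constant are absolute.

\begin{lemma}[Packet transfer]\label{lem:packets}
Let $G$ be connected with $\Delta\ge2$, and let $\iota=\prod_i(s_i\ t_i)$ be a product of disjoint transpositions. If the pairs $s_i,t_i$ are joined by paths of load at most $L$, then $\iota$ is a product of $\Delta^{O(1)}L$ matching layers.
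\end{lemma}
\begin{proof}
Put $q=3q_0+2$. If $n<2q$, use $\rt(G)<3n$. Otherwise partition $V$ into connected \emph{clusters} with between $2q$ and $2q(\Delta+1)$ vertices. To do so, repeatedly remove from a rooted spanning tree a minimal descendant subtree with at least $2q$ vertices, and add what is left at the end to the last subtree removed. Contracting the clusters gives a \emph{cluster graph} of maximum degree $O(\Delta^2)$.

Split the pairs into $O(\Delta)$ groups so that each cluster meets at most one pair of each group. We treat one group at a time, and call the pebbles that start on its pairs \emph{active}. Project its paths to the cluster graph and shorten them to simple paths. Their load is $O(\Delta L)$.

We schedule these paths in an auxiliary network, so that the queue bound applies to whole clusters. The network has a hub $o$ and, for each cluster, a directed triangle through $o$. The triangles are otherwise disjoint. Packet $i$ traverses the triangles of the clusters on its path, in order. No route repeats an edge, so the theorem gives a schedule with $O(\Delta L)$ steps.

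At each time, assign the pebble from $s_i$ to the cluster whose triangle packet $i$ last entered, or to its initial cluster if the packet has not started. Assign the pebble from $t_i$ to its initial cluster throughout. In one step, an assignment stays fixed or changes to an adjacent cluster. A cluster is assigned at most $3q_0$ pebbles whose packets are in transit and at most two others, hence at most $q$ active pebbles.

To realize one step, split the edges of the cluster graph into $O(\Delta^2)$ matchings and process these in turn. For each matched pair of clusters, permute their union so that the active pebbles due to pass between them do so, while all other active pebbles stay in their clusters. There is room for this. Every active pebble in a cluster is assigned to it just before or just after the step, so there are at most $2q$ of them. Each union is connected and has $O(\Delta)$ vertices, so it can be permuted in $O(\Delta)$ layers, and the unions are treated in parallel.

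Let $g$ be the permutation produced by the whole schedule. The vertices $gs_i$ and $gt_i$ lie in one cluster, so $h=\prod_i(gs_i\ gt_i)$ takes $O(\Delta)$ layers. Then $g^{-1}hg$ is exactly the product of the transpositions in the group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (4)]
Extend a $p$-pebble instance to a permutation of the at most $2p$ vertices that are initial or target positions. Write it as a product of two involutions of that set. Each has at most $p$ transpositions, so its pairs are joined by paths of load at most $\Lambda_p(G)$. Lemma~\ref{lem:packets} realizes the permutation by $\Delta^{O(1)}\Lambda_p(G)$ layers. In particular, for every connected graph with $\Delta\ge2$,
\begin{equation}\label{eq:rt}
 \rt(G)\le\Delta^{O(1)}\Lambda_n(G).
\end{equation}
If $G$ is admissible, fill the empty vertices with dummy pebbles, apply Theorem~\ref{thm:matching} to each layer, and erase the dummies. This gives $\Mix_p(G)\le\Delta^{O(1)}\Lambda_p(G)$. The same theorem gives $\Mix_p(G)\le\Delta^{O(1)}\rt(G)$. The lower bounds follow from Proposition~\ref{prop:load} and~\eqref{eq:rt}, since $\Lambda_n\le(2n/p)\Lambda_p\le(4n/p)\Mix_p$.

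For item (4), the upper bound follows from $\rt(G)<3n$. As in~\cite{MY}, the prisms are planar bridgeless cubic graphs of diameter $\Omega(n)$ and supply the lower bound for $n\ge6$. For $n=4$ take $K_4$.
\end{proof}

\subsection{Expanders and random regular graphs}

Write $\delta(S)$ for the edge boundary of $S$. The choice of paths in the next proof is the standard random-walk construction; compare~\cite{ACG}.

\begin{corollary}[Expanders]\label{cor:expander}
Suppose $\phi>0$, $\Delta\ge3$, and $|\delta(S)|\ge\phi|S|$ whenever $|S|\le n/2$. Then $\rt(G)=O_{\Delta,\phi}(\log n)$. If $G$ is also admissible, then $\Mix_p(G)=\Theta_{\Delta,\phi}(\log n)$ for all $1\le p\le n$.
\end{corollary}
\begin{proof}
The diameter is $\Omega_\Delta(\log n)$. By~\eqref{eq:rt}, Proposition~\ref{prop:load}, and Theorem~\ref{thm:main}(2), it remains to prove $\Lambda_n(G)=O_{\Delta,\phi}(\log n)$.

Let $\mathcal L$ be the Laplacian and put $P=I-\mathcal L/(2\Delta)$. This matrix is symmetric, stochastic, and positive semidefinite. By the Cheeger inequality~\cite{Mohar}, its second eigenvalue is at most $1-\phi^2/(4\Delta^2)$. So there is $t=O_{\Delta,\phi}(\log n)$ such that all entries of $P^j$ lie between $1/(2n)$ and $3/(2n)$ for $j\ge t$.

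Given a permutation $g$, choose independently for each $x$ a $2t$-step walk from $x$ with transition matrix $P$, conditioned to end at $gx$. The expected number of walks at $v$ at time $i$ is
\[
 \sum_x\frac{P^i(x,v)\,P^{2t-i}(v,gx)}{P^{2t}(x,gx)}\le3,
\]
because one factor in the numerator is at most $3/(2n)$ and the other sums to one over $x$. The number of walks that visit $v$ is thus a sum of independent indicators with mean at most $3(2t+1)$. By the Chernoff bound and a union bound, it is $O(t+\log n)$ for all $v$ with positive probability. Shorten the walks to paths.
\end{proof}

For fixed $d\ge3$, with high probability $G_{n,d}$ is $d$-connected~\cite{Wormald}, and its second adjacency eigenvalue $\lambda_2$ is at most $2\sqrt{d-1}+0.1<d$~\cite{Friedman}. On this event it is admissible and satisfies the expansion hypothesis with a constant $\phi$ depending only on $d$, since $|\delta(S)|\ge(d-\lambda_2)|S|/2$ for $|S|\le n/2$. The event does not depend on $p$. This proves Theorem~\ref{thm:main}(3).

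\section{Chorded-Cycle Makespan Bounds}\label{sec:chord}

\begin{theorem}[Every chord span]\label{thm:chord}
For $2\le s\le n/2$, $\Rot(H_{n,s})=\Theta(n^2/s+n\log n)$.
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:chordlower}. Number the vertices $0,\dots,n-1$ around the outer cycle, with the chord joining $0$ and $s$. Put $\tau=(0\ s)$. Identity~\eqref{eq:theta}, with $D$ the outer cycle and $C$ the cycle $0,1,\dots,s$, gives $\|\tau\|\le3$. Hence the permutations
\[
 \lambda=\tau\,(0\ 1\ \cdots\ s)=(0\ 1\ \cdots\ s-1),\qquad
 \mu=\tau\,(s\ \cdots\ n-1\ \ 0)=(s\ \cdots\ n-1)
\]
take at most four rounds each. They turn the disjoint rings $A=\{0,\dots,s-1\}$ and $B=\{s,\dots,n-1\}$. For $0\le i<s$ and $0\le j<n-s$, let
\[
 T_{i,j}=\lambda^i\mu^j\,\tau\,\mu^{-j}\lambda^{-i}=(i\ \ s+j).
\]
The \emph{weight} of a sequence of such transpositions, relative to a base point in $\mathbb Z^2$, is the number of terms plus the $\ell_1$-length of the closed tour from the base point through their index pairs. Since $\lambda$ and $\mu$ commute, consecutive conjugating factors merge. A sequence of weight $W$ based at $(0,0)$ therefore takes $O(W)$ rounds.

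Let $W(m)$ be the least weight that suffices for every permutation of an interval $\{s+j,\dots,s+j+m-1\}\subseteq B$, fixing all other vertices, with base point $(0,j)$. Thus $W(1)=0$. For $m\ge2$, split the interval into halves. Equally many pebbles must cross between them in each direction. Pair their positions in increasing order, and divide the pairs into at most $1+m/s$ consecutive batches of size at most $s$. For a batch $(y_i,z_i)$, $0\le i<k$,
\[
 \prod_{i<k}(y_i\ z_i)=\prod_{i<k}(i\ y_i)\cdot\prod_{i<k}(i\ z_i)\cdot\prod_{i<k}(i\ y_i).
\]
In each product on the right, both indices increase through a range of length at most $m$. So the batch has weight $O(m)$. Once all batches are done, the halves can be treated separately, and moving the base point adds $O(m)$. Hence
\[
 W(m)\le W(\lfloor m/2\rfloor)+W(\lceil m/2\rceil)+O(m+m^2/s),
\]
which gives $W(m)=O(m\log m+m^2/s)$. Every permutation of $B$ thus takes $O(n\log n+n^2/s)$ rounds.

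Since $s\le n-s$, the product $\prod_{i\in I}T_{i,i}$ is defined for every $I\subseteq A$, and it takes $O(n)$ rounds. Conjugating by it with $I=A$ extends the bound to all permutations of $A$. For a general instance, let $I$ be the set of positions in $A$ whose pebbles have targets in $B$. Permute $B$ so that its pebbles with targets in $A$ stand at the positions $s+i$, $i\in I$. Apply $\prod_{i\in I}T_{i,i}$, and finish by permuting $A$ and $B$ separately.
\end{proof}

\section{Further Consequences of the Constant-Round Transfer}\label{sec:further}

Vertices of degree two cause no difficulty unless they form long paths.

\begin{proposition}[Short degree-two paths]\label{prop:threads}
Let $G$ be connected and bridgeless and contain a theta subgraph, that is, three internally disjoint paths with the same two ends. Suppose every vertex is within distance $\ell$ of a vertex of degree at least three. Then items (1) and (2) of Theorem~\ref{thm:main} hold with $\Delta^K$ replaced by a constant depending only on $\Delta$ and $\ell$.
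\end{proposition}
\begin{proof}
The minimum degree was used twice: to find $e_0$, and to give every edge a gadget. The theta supplies $e_0$ through~\eqref{eq:theta}. An edge with an end of degree at least three has a gadget as before. Any other edge $e$ lies in a cycle system of the cover, with rotation $\rho$ say. This system contains the whole maximal path through $e$ whose interior vertices have degree two. So $e=\rho^j(e')$, where $|j|\le\ell$ and $e'$ has an end of degree at least three. Conjugate all gadget families by all these powers. Their number, cost, and support diameters remain $O_{\Delta,\ell}(1)$, and the rest of the proof is unchanged.
\end{proof}

This determines the makespan of honeycomb patches, another case left open in~\cite{MY}.

\begin{corollary}[Honeycomb patches]
For a brick-wall honeycomb patch $G$ with $a$ rows of $b$ hexagons, where $a,b\ge2$, we have $\Mix_p(G)=\Theta(a+b)$ for every $1\le p\le n$.
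\end{corollary}
\begin{proof}
Proposition~\ref{prop:threads} applies with absolute constants. The vertices are partitioned into horizontal paths of length $O(b)$. There are also disjoint vertical zigzag paths of length $O(a)$, each meeting every horizontal path, such that every vertex is within bounded distance of one of them. Send each pebble along its horizontal path to the zigzag nearest its target, along that zigzag, and then to the target. These paths have load $O(a+b)$. The diameter is $\Omega(a+b)$.
\end{proof}

\section{Construction of Schedules and Open Questions}\label{sec:open}

\subsection{Makespan and the cost of constructing a schedule}

The transfer of Theorem~\ref{thm:matching} can be computed in polynomial time. Its ingredients are spanning-tree packings, 2-factorizations, bipartite matchings, the cactus of 2-edge-cuts, greedy colorings, and words in groups of bounded order. The number of rounds is independent of $n$ but very large, and we have not tried to reduce it. Below full occupancy our schedules may rotate occupied cycles. They therefore do not improve the bounds of~\cite{MY} for the more restrictive model that permits only shifts along paths ending at vacancies.

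\subsection{Extremal questions}

\paragraph{Dependence on the degree}
The worst ratio $\Rot(G)/\rt(G)$ over admissible graphs of maximum degree at most $\Delta$ lies between $\Omega(\Delta)$ and $\Delta^{O(1)}$. We do not know whether it is linear. The question in~\cite{MY} about $k$-connected graphs of unrestricted degree also remains open.

\paragraph{Individual instances}
Theorem~\ref{thm:main}(2) compares two worst cases. For an involution, the proof gives a makespan within $\Delta^{O(1)}$ of the best load for that same instance. Factoring a general permutation into involutions may increase the load, so the corresponding statement for every instance would need a further idea.

\end{document}
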